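# Three classes suffice: a short proof of the 4-condition theorem for imprimitive pseudofrobenius schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponomarenko and Ryabov proved that an imprimitive pseudofrobenius association scheme is Frobenius if and only if it satisfies the 4-condition. We give a short proof from the axioms of a scheme, valid for all imprimitive equivalenced schemes of valency at least 2. Automorphisms are obtained by gluing three partial maps, each defined outside one class of a parabolic. A pigeonhole argument then shows that such a scheme is separable and Frobenius as soon as it has two nested nontrivial parabolics. This strengthens the second theorem of Ponomarenko and Ryabov and settles two of the three cases they left open.

## 1. Introduction

### Definitions

A *scheme* $\mathcal X$ on a finite set $\Omega$ is a partition of $\Omega^2$ into *colours* with the following properties, where $r(x,y)$ denotes the colour of $(x,y)$. The diagonal is a colour, the transpose of a colour is a colour, and

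> **(T)** for all colours $u,v$, the number of points $x$ with $r(a,x)=u$ and $r(x,b)=v$ depends only on $r(a,b)$.

These are the *intersection numbers*. For a point $x$ and a colour $s$, put $xs=\{y: r(x,y)=s\}$.

Write $(x_1,\dots,x_m)\equiv(x_1',\dots,x_m')$ if $r(x_i,x_j)=r(x_i',x_j')$ for all $i,j$. By (T), if $(a,b)\equiv(a',b')$, then for every $x$ there is $x'$ with $(a,b,x)\equiv(a',b',x')$. An *isometry* is a colour-preserving map defined on a set of points. Isometries are injective, so the isometries $\Omega\to\Omega$ form a group, $\operatorname{Aut}(\mathcal X)$.

The *4-condition* says that, for each $4\times4$ array of colours, the number of pairs $(x,y)$ for which $(a,b,x,y)$ has that array depends only on $r(a,b)$.

A *parabolic* is an equivalence relation that is a union of colours. It is *nontrivial* if it is neither the diagonal nor $\Omega^2$. A scheme with a nontrivial parabolic is *imprimitive*.

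An *algebraic isomorphism* between two schemes is a bijection of their colours that preserves the intersection numbers. A scheme is *separable* if every algebraic isomorphism from it is induced by a bijection of points.

A *Frobenius group* is a transitive, nonregular permutation group in which only the identity fixes two points. The orbits on pairs of such a group $G$ form a *Frobenius scheme* $\operatorname{Inv}(G)$. A scheme algebraically isomorphic to $\operatorname{Inv}(G)$ is *($G$-)pseudofrobenius*. It is *proper* if it is not Frobenius.

A scheme is *equivalenced of valency $k$* if $|xs|=k$ for all $x$ and all nondiagonal $s$. Valencies are intersection numbers. Hence every pseudofrobenius scheme is equivalenced, and its valency $k\ge2$ is the order of a point stabilizer of $G$.

### Previous results

The main theorem of Ponomarenko and Ryabov is the following.

**Theorem** ([PR, Theorem 1.1]). *An imprimitive pseudofrobenius scheme is Frobenius if and only if it satisfies the 4-condition.*

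Earlier, Evdokimov and Ponomarenko [EP, Theorem 5.11] reached this conclusion under a hypothesis stronger than the 6-condition. Muzychuk and Ponomarenko [MP, Theorem 4.1] treated the schemes of affine spaces. André [An] characterized imprimitive Frobenius groups in the related language of skew-affine spaces. The only proof of the theorem above that I know is the one in [PR, §§4–6].

Let $G$ be an imprimitive Frobenius group with kernel $H$ and complement $K$. Let $\pi$ be the set of primes dividing $|H|$, and let $d$ be the greatest length of a chain $1=H_0<\dots<H_d=H$ of $K$-invariant subgroups. The second result of Ponomarenko and Ryabov [PR, Theorem 1.2] says that a proper $G$-pseudofrobenius scheme can exist only if $(|\pi|,d)\in\{1,2\}\times\{2,3\}$, with further restrictions when $d=3$. Its proof rests on a general separability bound [P, Theorem 5.1]. Non-Desarguesian affine planes realize the case $(1,2)$. The cases $(1,3)$, $(2,2)$ and $(2,3)$ are left open in [PR].

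### What is new

The main contribution is a short, self-contained proof of the following statement, which contains [PR, Theorem 1.1].

**Theorem A.** *For an imprimitive equivalenced scheme $\mathcal X$ of valency $k\ge 2$, the following are equivalent.*

1. *$\mathcal X$ is Frobenius.*
2. *$\mathcal X$ satisfies the 4-condition.*
3. *Some nondiagonal colour $s$ contained in a nontrivial parabolic has this property: for all pairs $P,P'\in s$ and all points $x,y$, there are points $x',y'$ with $(P,x,y)\equiv(P',x',y')$.*

The same preliminaries give a second result, which to my knowledge is new.

**Theorem B.** *An equivalenced scheme of valency $k\ge2$ with nontrivial parabolics $e_0\subsetneq e$ is separable and Frobenius.*

**Corollary C.** *If $G$ is an imprimitive Frobenius group and a proper $G$-pseudofrobenius scheme exists, then $d=2$ and $|\pi|\le2$.*

Corollary C contains [PR, Theorem 1.2] and excludes the cases $(1,3)$ and $(2,3)$. The case $(2,2)$ is not settled here.

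Sections 2 and 3 contain the whole proof of Theorem A. No outside result is used for Theorem A or B.

## 2. Two elementary lemmas

From now on, $\mathcal X$ is equivalenced of valency $k\ge2$, and $e$ is a nontrivial parabolic. A *class* means a class of $e$. The class of $x$ is the disjoint union of the sets $xs$ with $s\subseteq e$. So all classes $\Delta$ have the same size, and
$$|\Delta|\equiv1\pmod k,\qquad |\Delta|>k. \tag{1}$$

Both lemmas below are essentially known; see [CP, Eq. (3.3.3) and Corollary 3.3.9] and [PR, Lemma 4.2]. We prove them in full.

**Lemma 1.** *Let $\Delta$ be a class and let $x\notin\Delta$.*

*(a) The colours $r(x,w)$, $w\in\Delta$, are pairwise distinct.*

*(b) If $a,b\in\Delta$ are distinct and $(a,b,x)\equiv(a,b,y)$, then $x=y$.*

*Proof.* (a) Let $s$ be a colour with $m=|xs\cap\Delta|>0$. By (T), the number of points of $xs$ in the class of a point $y$ depends only on $r(x,y)$. This has two consequences. First, every class that meets $xs$ meets it in exactly $m$ points, so there are $k/m$ such classes. Second, their union $U$ is a union of sets of the form $xt$.

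Since $s\not\subseteq e$, we have $x\notin U$. Hence $k$ divides $|U|=(k/m)|\Delta|$. Thus $m$ divides both $k$ and $|\Delta|$, and $m=1$ by (1).

(b) Put $u=r(a,b)$ and $v=r(a,x)$. Join $w\in au$ to $z\in av$ when $r(w,z)=r(b,x)$. By (T), the degrees are constant on each side of this bipartite graph. Both sides have $k$ vertices, so the graph is regular. Since $au\subseteq\Delta$, the vertex $x$ has degree 1 by (a). So $b$ has degree 1 too, and its neighbours $x$ and $y$ coincide. ∎

For $s\not\subseteq e$, part (a) puts $x$ and the $k$ points of $xs$ in different classes. Hence **there are at least three classes**.

**Lemma 2.** *Only the identity of $\operatorname{Aut}(\mathcal X)$ fixes two distinct points. If $\operatorname{Aut}(\mathcal X)$ is transitive on one nondiagonal colour, then $\mathcal X$ is Frobenius.*

*Proof.* Let an automorphism $g$ fix two distinct points. If they lie in different classes, then $g$ fixes both classes pointwise by Lemma 1(a). So in any case $g$ fixes two distinct points of one class $\Delta$. It then fixes every point outside $\Delta$ by Lemma 1(b), and hence every point of $\Delta$ by Lemma 1(a).

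It follows that every orbit on pairs of distinct points has size $|\operatorname{Aut}(\mathcal X)|$. Every nondiagonal colour has size $k|\Omega|$. So if one of these colours is an orbit, they all are. In that case $\operatorname{Aut}(\mathcal X)$ is transitive with point stabilizers of order $k\ge2$. It is therefore a Frobenius group with scheme $\mathcal X$. ∎

## 3. Proof of Theorem A

Condition 1 implies condition 2, because a group element taking $(a,b)$ to $(a',b')$ matches up the quadruples to be counted. Condition 2 implies condition 3, because a count that is positive for $P$ is then positive for $P'$.

Assume condition 3, with $s\subseteq e$. By Lemma 2, it suffices to find an automorphism taking a given pair $P_1\in s$ to a given pair $P_1'\in s$.

**An isometry outside one class.** Let $P,P'\in s$, and let $\Delta$ be the class containing the two points of $P$. By (T) and Lemma 1(b), for each $x\notin\Delta$ there is exactly one point $x'$ with
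$$(P,x)\equiv(P',x').$$
Call the map $x\mapsto x'$ the *transport from $P$ to $P'$*. For $x,y\notin\Delta$, uniqueness forces the two points supplied by condition 3 to be the transports of $x$ and $y$. So the transport is an isometry on $\Omega\setminus\Delta$.

**Gluing three transports.** Choose $P_2,P_3\in s$ so that $P_1,P_2,P_3$ lie in three different classes $\Delta_1,\Delta_2,\Delta_3$. Let $P_2',P_3'$ be their images under the transport from $P_1$ to $P_1'$. By the definition of this transport, and because it is an isometry,
$$(P_1,P_2,P_3)\equiv(P_1',P_2',P_3'). \tag{2}$$

Let $f_i\colon\Omega\setminus\Delta_i\to\Omega$ be the transport from $P_i$ to $P_i'$. By (2), $f_i(P_j)=P_j'$ whenever $i\ne j$. Since $f_i$ is an isometry, every $x\notin\Delta_i\cup\Delta_j$ satisfies
$$(P_j,x)\equiv(P_j',f_i(x)),$$
which says that $f_i(x)=f_j(x)$. Thus $f_1,f_2,f_3$ are restrictions of one map $f\colon\Omega\to\Omega$.

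Any two points miss at least one of the three classes, so they lie in the domain of a single isometry $f_i$. Hence $f$ is an automorphism, and $f(P_1)=f_2(P_1)=P_1'$. ∎

### Comparison with the earlier proof

The idea of locating a point by its colours to base points, and then using the 4-condition to force one more colour, comes from [MP] and [PR]. In [PR], one base triple is used to coordinatize all of $\Omega$. The coordinates are defined by different rules inside and outside one class, and the verification must follow these cases. This takes three lemmas on coordinate maps, a lemma on $4\times4$ arrays, and a two-stage check that the resulting map is an automorphism [PR, Lemmas 5.1–5.3, 6.1, 6.2]. Colours inside and outside $e$ are then treated separately.

Here a base pair is used only outside its own class, where one rule suffices. The third class removes the mixed cases, and the orbit count in Lemma 2 reduces the problem to one colour. The 4-condition is invoked once. The gluing is modelled on the classical construction of the translations of an affine plane from the little Desargues axiom [Ar, Chapter II].

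## 4. Proof of Theorem B and Corollary C

This section does not use Section 3. We prove slightly more than Theorem B.

**Proposition 3.** *Suppose that a class $\Delta$ contains distinct points $a,b$ such that the identity is the only isometry $\Delta\to\Delta$ fixing both. Then $\mathcal X$ is separable and Frobenius.*

*Proof.* Take an algebraic isomorphism from $\mathcal X$ to a scheme $\mathcal X'$ on $\Omega'$, and use it to identify the colours of the two schemes. The diagonal, transposition, valencies and parabolics can all be read from the intersection numbers. Hence $|\Omega'|=|\Omega|$, and the colours in $e$ form a parabolic of $\mathcal X'$ with the same class size. Lemma 1 holds in $\mathcal X'$, and (T) applies between pairs taken from either scheme.

Let $(a',b')$ be any pair in $\Omega'$ with $(a,b)\equiv(a',b')$, and let $\Delta'$ be its class. We construct an isometry $f\colon\Omega\to\Omega'$ taking $(a,b)$ to $(a',b')$. This proves separability. Applied to the identity algebraic isomorphism, it also shows that $\mathcal X$ is Frobenius, by Lemma 2.

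**Pairs that meet $\Delta$.** For $x\notin\Delta$, let $f(x)$ be the unique point with $(a,b,x)\equiv(a',b',f(x))$, given by (T) and Lemma 1(b).

For $w\in\Delta$, apply (T) to $(x,a)\equiv(f(x),a')$. This gives a point $p_x(w)\in\Delta'$ with
$$r(f(x),p_x(w))=r(x,w). \tag{3}$$
By Lemma 1(a), it is the only point of $\Delta'$ satisfying (3). In particular, $p_x(a)=a'$ and $p_x(b)=b'$.

The map $p_x\colon\Delta\to\Delta'$ is an isometry. Indeed, for $v,w\in\Delta$, (T) gives a point $z$ with $(x,v,w)\equiv(f(x),p_x(v),z)$. Then $z\in\Delta'$, so $z=p_x(w)$ by uniqueness. As $|\Delta|=|\Delta'|$, the map $p_x$ is bijective.

For $x,y\notin\Delta$, the isometry $p_y^{-1}\circ p_x$ of $\Delta$ fixes $a$ and $b$. By hypothesis, $p_x=p_y$. Define $f$ on $\Delta$ to be this common isometry. By (3), $f$ now preserves the colour of every pair with at least one point in $\Delta$.

**The remaining pairs.** Let $x,y\notin\Delta$ be distinct, and put $t=r(x,y)$. For each $w\in\Delta$, (T) gives a point $y_w\in\Omega'$ with
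$$(w,x,y)\equiv(f(w),f(x),y_w).$$
All the points $y_w$ lie in the $k$-element set $f(x)t$. Since $|\Delta|>k$ by (1), there are distinct $v,w\in\Delta$ with $y_v=y_w$. Then
$$(f(v),f(w),y_w)\equiv(v,w,y)\equiv(f(v),f(w),f(y)).$$
Lemma 1(b) gives $y_w=f(y)$. Hence $r(f(x),f(y))=t$, and $f$ is an isometry. ∎

*Proof of Theorem B.* Let $\Delta$ be a class of $e$. The colours contained in $e$ restrict to a scheme on $\Delta$. This scheme is equivalenced of valency $k$, and $e_0$ restricts to a nontrivial parabolic of it. By Lemma 2 applied to this scheme, any two distinct points of $\Delta$ satisfy the hypothesis of Proposition 3. ∎

*Proof of Corollary C.* Identify the points with $H$, so that $H$ acts by right multiplication and $K$ by conjugation. The parabolics of $\operatorname{Inv}(G)$ are then the partitions of $H$ into right cosets of $K$-invariant subgroups. Imprimitivity gives $d\ge2$.

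If $d\ge3$, then $\operatorname{Inv}(G)$ has two nested nontrivial parabolics and is separable by Theorem B. Every $G$-pseudofrobenius scheme is then isomorphic to $\operatorname{Inv}(G)$, so none is proper. Hence $d=2$.

By Thompson's theorem, the kernel of a Frobenius group is nilpotent [I, Theorem 6.24]. So the Sylow subgroups of $H$ are characteristic, and their successive products form a $K$-invariant chain of length $|\pi|$. Thus $|\pi|\le d=2$. ∎

## References

[An] J. André, *Eine geometrische Kennzeichnung imprimitiver Frobeniusgruppen*, Abh. Math. Sem. Univ. Hamburg **51** (1981), 120–135.

[Ar] E. Artin, *Geometric Algebra*, Interscience, 1957.

[CP] G. Chen and I. Ponomarenko, *Coherent Configurations*, Central China Normal University Press, 2019.

[EP] S. Evdokimov and I. Ponomarenko, *On primitive cellular algebras*, J. Math. Sci. **107** (2001), 4172–4191.

[I] I. M. Isaacs, *Finite Group Theory*, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

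[MP] M. Muzychuk and I. Ponomarenko, *On pseudocyclic association schemes*, Ars Math. Contemp. **5** (2012), 1–25.

[P] I. Ponomarenko, *On the separability of cyclotomic schemes over finite field*, Algebra i Analiz **32** (2020), no. 6, 124–146.

[PR] I. Ponomarenko and G. Ryabov, *On pseudofrobenius imprimitive association schemes*, J. Algebraic Combin. **57** (2023), 385–402; arXiv:2111.01852. Statement numbers, the comparison in Section 3, and the descriptions of [An], [CP], [EP] and [P] follow the arXiv version.
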